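\documentclass[12pt]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{exmp}[equation]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[equation]{Remark}

\title[Minimal Equations of Nilpotent Orbit Closures]{Minimal Equations of Nilpotent Orbit Closures by Truncating a Matrix Series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In characteristic $0$, Huang determined which of Weyman's equations for the closure of a nilpotent conjugacy class of matrices are minimal generators. We give a short proof of this theorem, in which the geometric study of syzygies is replaced by an elementary lemma on the minors of a matrix of Laurent series.
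\end{abstract}

\maketitle

\section{Introduction}

Fix a field $K$ of characteristic $0$ and a partition $\mu$ of $n$. The nilpotent $n\times n$ matrices of Jordan type $\mu$ form a conjugacy class. We write $X_\mu$ for its closure and $J_\mu$ for the ideal of all polynomials vanishing on $X_\mu$. Kostant \cite{K} found generators of $J_{(n)}$. For general $\mu$, candidates were proposed by De Concini and Procesi \cite{DP} and by Tanisaki \cite{T}, and Weyman \cite{W1} proved in 1989 that they generate. His list is redundant. He conjectured which part of it is minimal, and later settled the case $\mu=(e,\ldots,e,f)$ in \cite{W2}. Biagioli, Faridi and Rosas \cite{BFR} showed that the conjecture fails in general, and the correct answer was found by Huang \cite{H}.

The hard half of Huang's theorem is that the discarded equations are redundant. It is proved in \cite{H} using a desingularization of $X_\mu$ and Weyman's estimates for the push-forwards of relative free resolutions. The argument runs by induction through a family of auxiliary partitions, and in one case passes to larger matrices.

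Here we prove the theorem without these tools. Weyman's equations bound the degrees in $z$ of the minors of the matrix $z\Phi(1+z\Phi)^{-1}$, where $\Phi$ is a generic matrix. We divide this matrix by a power of $z$ and keep only the terms of positive degree. The large minors of the truncated matrix vanish for degree reasons, and this accounts for every redundancy (Lemma~\ref{lem:key} and Proposition~\ref{prop:redundant}). Like \cite{H}, we start from the statement of Weyman's 1989 theorem that the redundant list generates $J_\mu$. Everything else is proved below from Pieri's rule and linear algebra.

Some of the ingredients have appeared before. Kamnitzer, Muthiah, Weekes and Yacobi \cite[Section 3]{KMWY} read Weyman's equations as degree bounds on the minors of $1+z\Phi$, in the spirit of Lusztig \cite{L}. For diagonal matrices the inverse series is used in \cite[Section 2]{BFR}. Lemma~\ref{lem:V} is a version of \cite[Lemmas 1 and 2]{W2} and is proved by the same ideas. The test matrix in Proposition~\ref{prop:needed} is a variant of Huang's. Finally, over a field it is familiar from the theory of the McMillan degree \cite[Chapter 6]{Ka} that the largest pole order of the minors of a matrix depends only on its polar part. Our contribution is to apply this principle over a possibly non-reduced ring, where it yields ideal membership.

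Section~\ref{sec:prelim} sets up Weyman's equations and their generating series. Section~\ref{sec:main} contains the statement of the theorem and its proof.

\section{Preliminaries and Notation} \label{sec:prelim}

\subsection{Weyman's Equations}

Let $E=K^n$, let $\Phi=(\Phi_{a,b})$ be an $n\times n$ matrix of indeterminates, and let $GL(E)$ act on $A=K[\Phi_{a,b}]$ by conjugating $\Phi$. Given a matrix $M$ and sequences of indices $P,Q$, we write $M_{P,Q}$ for the matrix formed from the rows $P$ and the columns $Q$. When $P$ and $Q$ have the same length we put $(P|Q)=\det\Phi_{P,Q}$. A \emph{$j$-minor} is a minor of size $j\times j$, and the $0$-minor is $1$.

The $p$-minors of $\Phi$ form a basis of a copy of $\bigwedge^pE\otimes\bigwedge^pE^*$ in $A$. By Pieri's rule this space is
\begin{equation} \label{eqn:pieri}
U_{0,p}\oplus U_{1,p}\oplus\cdots\oplus U_{\min(p,n-p),\,p},
\end{equation}
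where $U_{i,p}$ is irreducible of highest weight $(1^i,0^{n-2i},(-1)^i)$. We put $U_{i,p}=0$ if $i>\min(p,n-p)$. The space $U_{0,p}$ is spanned by the sum $t_p$ of the principal $p$-minors.

Let $\mu_1\ge\cdots\ge\mu_s>0$ be the parts of $\mu$, put $\mu_i=0$ for $i>s$, and set
\[
\mu(i)=1+\sum_{l=1}^{i}(\mu_l-1).
\]
Thus $\mu(1)=\mu_1$ and $1=\mu(0)\le\mu(1)\le\cdots\le\mu(s)$.

\begin{thm}[{Weyman \cite[Theorem 4.6]{W1}}] \label{thm:weyman}
The invariants $t_1,\ldots,t_n$, together with the spaces $U_{i,p}$ for $1\le i\le n$ and $p\ge\mu(i)$, generate $J_\mu$.
\end{thm}

Only the indices $i<s$ matter here: if $i\ge s$ and $p\ge\mu(i)=n-i+1$, then $U_{i,p}=0$.

\subsection{A Generating Series}

Over the ring $A[[z]]$, put
\[
\Delta=\det(1+z\Phi)=1+t_1z+\cdots+t_nz^n,\qquad
H=z\Phi(1+z\Phi)^{-1}=z\Phi-z^2\Phi^2+\cdots.
\]
Let $N=(1,\ldots,n)$. For sequences $P,Q$ of length $i$ we have
\begin{equation} \label{eqn:series}
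\Delta\cdot\det H_{P,Q}
=\det\begin{pmatrix} z\Phi_{P,Q} & z\Phi_{P,N}\\ z\Phi_{N,Q} & 1+z\Phi\end{pmatrix}
=\sum_{L\subseteq N} z^{\,i+|L|}\,(P,L|Q,L).
\end{equation}
The first equality is the Schur complement formula, since $H=z\Phi-z\Phi(1+z\Phi)^{-1}z\Phi$. The second is multilinearity in the last $n$ rows.

Let $V_{i,p}$ be the span of the coefficients of $z^p$ in \eqref{eqn:series}, as $P$ and $Q$ run over all sequences of length $i$.

\begin{lem} \label{lem:V}
Let $p\ge1$.
\begin{enumerate}
\item[(a)] For $i\ge0$ we have $U_{i,p}\subseteq V_{i,p}\subseteq U_{0,p}\oplus\cdots\oplus U_{i,p}$.
\item[(b)] For $i\ge1$ the space $V_{i,p+1}$ lies in the ideal $\langle U_{0,p},\ldots,U_{i,p}\rangle$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Conjugating $\Phi$ fixes $\Delta$ and conjugates $H$. So $V_{i,p}$ is a subrepresentation of \eqref{eqn:pieri} and a quotient of $\bigwedge^iE\otimes\bigwedge^iE^*$. It is therefore the sum of some of the $U_{j,p}$ with $j\le i$.

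Suppose $U_{i,p}\ne0$, that is, $0\le p-i\le n-2i$. Take $P=(1,\ldots,i)$ and $Q=(i+1,\ldots,2i)$. The coefficient of $z^p$ in \eqref{eqn:series} is then a nonempty sum of distinct minors. It is a weight vector whose weight has $2i$ nonzero coordinates. For $j<i$ no such weight occurs in $\bigwedge^jE\otimes\bigwedge^jE^*$, hence none occurs in $U_{j,p}$. So $U_{i,p}$ is one of the summands of $V_{i,p}$.

(b) Since $H=z\Phi(1-H)$, row $a$ of $H$ equals $z\sum_b\Phi_{a,b}(\epsilon_b-H_b)$, where $\epsilon_b$ and $H_b$ are the $b$-th rows of the identity matrix and of $H$. Substitute this into the first row of $H_{P,Q}$. This writes $\det H_{P,Q}$ as $z$ times an $A$-linear combination of $(i-1)$-minors and $i$-minors of $H$. Multiplying by $\Delta$ and taking the coefficient of $z^{p+1}$ gives $V_{i,p+1}\subseteq\langle V_{i-1,p},V_{i,p}\rangle$. Now apply (a).
\end{proof}

\section{Proof of the Main Theorem} \label{sec:main}

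We need two lemmas. The first translates the ideals
\[
I_k=\langle t_1,\ldots,t_{\mu_1},\,U_{1,\mu(1)},\ldots,U_{k,\mu(k)}\rangle\qquad(0\le k<s)
\]
into degree bounds, and the second produces new degree bounds from old ones. We say that a Laurent series in $z$ has \emph{degree $\le c$} if the coefficient of $z^p$ is zero for every $p>c$.

\begin{lem} \label{lem:degree}
Let $1\le k<s$. Then $I_k$ is generated by $t_1,\ldots,t_n$ and the $V_{j,p}$ with $1\le j\le k$ and $p\ge\mu(j)$. Equivalently, a homomorphism of commutative rings $A\to B$ kills $I_k$ if and only if, over $B$,
\[
\Delta=1\quad\text{and}\quad\text{all $j$-minors of $H$ have degree $\le\mu(j)-1$, for $1\le j\le k$.}
\]
\end{lem}

\begin{proof}
Since $\mu(j)$ is weakly increasing, Lemma~\ref{lem:V}(a) reduces us to showing that $U_{j,p}\subseteq I_k$ whenever $0\le j\le k$ and $p\ge\mu(j)$. We use induction on $p$. Put $i=\max(j,1)$. If $p\le\mu(i)$, then $U_{j,p}$ appears in the definition of $I_k$. Otherwise $p-1\ge\mu(i)$, and
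\[
U_{j,p}\subseteq V_{i,p}\subseteq\langle U_{0,p-1},\ldots,U_{i,p-1}\rangle\subseteq I_k.
\]
The first inclusion is Lemma~\ref{lem:V}(a) if $j\ge1$, and follows from $p\,t_p=\sum_a\sum_{|L|=p-1}(a,L|a,L)$ if $j=0$. The second is Lemma~\ref{lem:V}(b), and the third is the induction hypothesis.
\end{proof}

\begin{lem} \label{lem:key}
Let $B$ be a commutative ring, $F$ a matrix over $B((z))$, and $c\ge0$ an integer. If all minors of $F$ of size at most $c+1$ have degree $\le c$, then all minors of $F$ have degree $\le c$.
\end{lem}

\begin{proof}
Call a matrix \emph{$k$-bounded} if all its minors of size at most $k$ have degree $\le c$. If $M$ is $k$-bounded and the entries of $G$ have degree $\le0$, then $M+G$ is $k$-bounded. Indeed, a $j$-minor of $M+G$ is a signed sum of products of an $l$-minor of $M$ and a $(j-l)$-minor of $G$, with $0\le l\le j$.

Write $F=F_++G$, where $F_+$ collects the positive powers of $z$ and $G$ the remaining ones. Then $F_+=F-G$ is $(c+1)$-bounded. Its $(c+1)$-minors lie in $z^{c+1}B[[z]]$ and have degree $\le c$, so they are zero. By Laplace expansion all its larger minors are zero too. Hence $F_+$ is $k$-bounded for every $k$, and so is $F=F_++G$.
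\end{proof}

Here is the theorem.

\begin{thm}[Huang \cite{H}] \label{thm:main}
Take the spaces $U_{0,p}$ with $1\le p\le\mu_1$, and the spaces $U_{i,\mu(i)}$ with $1\le i<s$ and
\begin{equation} \label{eqn:main}
i\,\mu_i\le\mu(i).
\end{equation}
These spaces are nonzero, and their bases together form a minimal set of generators of $J_\mu$.
\end{thm}

For $i\ge2$, the relation $\mu(i)=\mu(i-1)+\mu_i-1$ turns \eqref{eqn:main} into $(i-1)\mu_i\le\mu(i-1)-1$. This is equivalent to
\[
\mu(i)<\mu(i-1)+\left\lfloor\frac{\mu(i-1)-1}{i-1}\right\rfloor,
\]
which is the form of the condition in \cite{H}. For $i=1$, condition \eqref{eqn:main} always holds. The restriction $i<s$ omits only zero spaces.

\begin{exmp} \label{ex:main}
For $\mu=(4,2^3,1^5)$ we have
\[
\begin{array}{c|cccccccc}
i & 1&2&3&4&5&6&7&8\\ \hline
i\mu_i & 4&4&6&8&5&6&7&8\\
\mu(i) & 4&5&6&7&7&7&7&7
\end{array}
\]
So we keep $t_1,\ldots,t_4$ and $U_{1,4},U_{2,5},U_{3,6},U_{5,7},U_{6,7},U_{7,7}$, as in \cite{H}.
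\end{exmp}

The next two propositions show that $I_i\ne I_{i-1}$ exactly when \eqref{eqn:main} holds.

\begin{prop} \label{prop:needed}
If $1\le i<s$ and $i\mu_i\le\mu(i)$, then $U_{i,\mu(i)}\not\subseteq I_{i-1}$.
\end{prop}

\begin{proof}
Split $\mu(i)$ into $i$ nearly equal integers: $\mu(i)=a_1+\cdots+a_i$ with $a_1\ge\cdots\ge a_i\ge a_1-1$. By hypothesis $a_i=\lfloor\mu(i)/i\rfloor\ge\mu_i$. We claim that
\begin{equation} \label{eqn:partial}
a_1+\cdots+a_j\le\mu(j)-1\qquad(1\le j<i).
\end{equation}
If $a_1<\mu_j$, this holds because $a_l\le\mu_l-1$ for all $l\le j$. If $a_1\ge\mu_j$, then $a_l\ge\mu_l-1$ for $j<l\le i$, with strict inequality for $l=i$. So $a_{j+1}+\cdots+a_i>\mu(i)-\mu(j)$, which again gives \eqref{eqn:partial}.

Let $\phi$ be the nilpotent Jordan matrix with blocks of sizes $a_1+1,\ldots,a_i+1$ and all other blocks of size $1$. There is room for these blocks, since $i<s$ gives $\mu(i)+i=\mu_1+\cdots+\mu_i+1\le n$. At $\Phi=\phi$ we have $\Delta=1$, and $H$ is block diagonal. A Jordan block of size $a+1$ has rank $a$. Applying \eqref{eqn:series} to that block alone, we see that all minors of the corresponding block of $H$ have degree $\le a$. The upper right entry of this block of $H$ is $\pm z^a$.

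A nonzero $j$-minor of $H$ is a product of minors of at most $j$ distinct blocks. For $j<i$ it therefore has degree $\le\mu(j)-1$, by \eqref{eqn:partial}. On the other hand, the $i$-minor through the upper right entries of the first $i$ blocks is $\pm z^{\mu(i)}$. By Lemma~\ref{lem:degree}, the ideal $I_{i-1}$ vanishes at $\phi$ and $I_i$ does not. (When $i=1$, the vanishing of $I_0$ follows from $\Delta=1$.)
\end{proof}

\begin{prop} \label{prop:redundant}
If $1\le i<s$ and $i\mu_i>\mu(i)$, then $U_{i,\mu(i)}\subseteq I_{i-1}$.
\end{prop}

\begin{proof}
Put $e=\mu_i-1$ and
\[
c_j=\mu(j)-1-je=\sum_{l=1}^{j}(\mu_l-\mu_i)\qquad(1\le j\le i).
\]
Then $0\le c_1\le\cdots\le c_i$, and the hypothesis says that $c_i+1=\mu(i)-i\mu_i+i<i$. In particular $i\ge2$.

Work over $B=A/I_{i-1}$, and let $F=z^{-e}H$. By Lemma~\ref{lem:degree} we have $\Delta=1$, and for $1\le j<i$ the $j$-minors of $F$ have degree $\le c_j\le c_i$. Since $c_i+1<i$, Lemma~\ref{lem:key} applies with $c=c_i$. So the $i$-minors of $F$ have degree $\le c_i$, which means that those of $H$ have degree $\le\mu(i)-1$. By Lemma~\ref{lem:degree} again, $I_i$ maps to zero in $B$.
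\end{proof}

\begin{exmp}
Take $i=4$ in Example~\ref{ex:main}, so that $e=1$ and $c_4=2$. Modulo $I_3$ we have $F=\Phi-z\Phi^2+z^2\Phi^3$, and its minors of sizes $1$, $2$ and $3$ have degree $\le2$. This forces the $3$-minors of $F_+=-z\Phi^2+z^2\Phi^3$ to vanish. So the $4$-minors of $F$ have degree $\le2$, those of $H=zF$ have degree $\le6$, and $U_{4,7}\subseteq I_3$.
\end{exmp}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:weyman} gives $J_\mu=I_{s-1}$, directly if $s=1$ and by Lemmas~\ref{lem:V}(a) and~\ref{lem:degree} if $s>1$. By Proposition~\ref{prop:redundant} we have $I_i=I_{i-1}$ whenever \eqref{eqn:main} fails. Hence the listed spaces generate $J_\mu$.

Order them as $U_{0,1},\ldots,U_{0,\mu_1}$, followed by the $U_{i,\mu(i)}$ with $i$ increasing. The degrees then weakly increase. No space lies in the ideal generated by its predecessors. For $U_{i,\mu(i)}$ this is Proposition~\ref{prop:needed}. For $U_{0,p}$, evaluate at the matrix that cyclically permutes $p$ basis vectors and kills the others. There $\Delta=1-(-z)^p$, so $t_1,\ldots,t_{p-1}$ vanish and $t_p$ does not.

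Let $\mathfrak m\subset A$ be the ideal generated by the variables. The degree $p$ part of $\mathfrak mJ_\mu$ lies in the ideal generated by the listed spaces of degree less than $p$. So no listed space is contained in $\mathfrak mJ_\mu$, and each one, being irreducible, embeds in $J_\mu/\mathfrak mJ_\mu$. Listed spaces of the same degree have different highest weights. Therefore $J_\mu/\mathfrak mJ_\mu$ is the direct sum of their images, which is the assertion of minimality.
\end{proof}

\begin{rmk}
Theorem~\ref{thm:weyman} was used only to identify $I_{s-1}$ with $J_\mu$. The two propositions, which decide which equations are redundant, are independent of it and use no reducedness statement.
\end{rmk}

\end{document}
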